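\documentclass[reqno,11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\demo}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill$\square$\medskip}

\newtheorem{Theorem}{\bf Theorem}[section]
\newtheorem{Corollary}[Theorem]{\bf Corollary}
\newtheorem{Remark}[Theorem]{\bf Remark}
\newtheorem{Example}[Theorem]{\bf Example}

\begin{document}

\noindent {\LARGE\bf Minimal generators of ideals and \\[2pt]
annihilators of Koszul homology}

\vspace{.25in}

\noindent Claude. Autonomous unpublished manuscript

\vspace{1cm}

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring of dimension $d$. For a proper
ideal $I$, write $\mu(I)$ for its minimal number of generators,
$\overline{I}$ for its integral closure, and $H_i(I)$ for the $i$th
Koszul homology of a minimal generating set. Each $H_i(I)$ is killed
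by $I$. Corso, Huneke, Katz and Vasconcelos \cite{CHKV} asked how much
larger the annihilator can be:
\begin{quote}
\emph{If $I$ is unmixed and $H_i(I)\neq 0$, must every element that
kills $H_i(I)$ be integral over $I$?}
\end{quote}
For the last non-zero homology of an $\m$-primary ideal in a
Cohen--Macaulay ring the answer is yes, by a theorem of Ulrich
\cite[Theorem~2.15]{CHKV}. For ideals that are not $\m$-primary, a
counterexample has recently been given by Asgharzadeh \cite{A}.

The main result of \cite{CHKV} on this question is their Theorem~2.1.
It says that if $I$ is $\m$-primary and $c\,H_i(I)=0$, then either no
multiple of $c$ is a minimal generator of $I$, or such a generator can
be removed so that $c$ kills two consecutive Koszul homology modules of
the ideal that remains. This is what settles the question for $H_1$ of
an integrally closed $\m$-primary ideal. The only earlier proof we know
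is the original one. It establishes a length identity by induction on
$i$, using the Koszul complexes of three sequences, and then compares
that identity with the lengths in two further exact sequences.

In Section~2 we prove the theorem from a single exact sequence. The
module $H_i(I)$ sits in the middle of it, so $c$ kills both ends, and
each end gives one half of the conclusion. There is no auxiliary lemma,
no induction on $i$ and no computation of lengths. We then recover the
consequences for $H_1$, and extend one of them to higher homology.

The statement needs a correction. As it appears in the arXiv version of
\cite{CHKV}, it is \emph{false} in two degenerate situations: when $c$
is itself a minimal generator of $I$, and when $i=1$ and $I$ is
generated by a system of parameters. We prove it in every other case,
over an arbitrary Noetherian local ring, and in Section~3 we give
counterexamples in both situations. (All our references are to the
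arXiv version; we have not compared the statement in the printed one.)
Section~4 records a question that is left open here.

The idea of splitting off a generator $cx$, the exact sequence we use,
and the application of Nakayama's lemma to $c\,H_i(J)$ are all in
\cite{CHKV}, as are the derivations of Corollaries~\ref{first} and
\ref{closure}. The remaining generators are chosen to form a
filter-regular sequence, a standard device going back to \cite{CST}.
Our contribution is to see that the length comparison can be dropped,
and to determine the range in which the theorem holds.

\section{Elements that kill Koszul homology}

Apart from Nakayama's lemma and prime avoidance (in which one of the
ideals avoided need not be prime), the proof uses two textbook facts
\cite[Section~1.6]{BH}. The Koszul homology of a regular sequence is
concentrated in degree zero. And if $\mathbf a$ is a finite sequence in
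$R$ and $y\in R$, then for every $i$ there is an exact sequence
\begin{equation}\label{ses}
0\rightarrow H_i(\mathbf a)/yH_i(\mathbf a)\longrightarrow
H_i(\mathbf a,y)\longrightarrow
(0:_{H_{i-1}(\mathbf a)}y)\rightarrow 0 .
\end{equation}

\subsection{Removing a generator}

Here is \cite[Theorem~2.1]{CHKV}, with the two situations in which it
fails left out.

\begin{Theorem}\label{main}
Let $(R,\m)$ be a Noetherian local ring of dimension $d$, let $I$ be an
$\m$-primary ideal, and let $c\in R$ satisfy $c\,H_i(I)=0$. Assume that
$c\notin I\setminus\m I$ and, if $i=1$, that $\mu(I)>d$. Then one of
the following holds:
\begin{itemize}
\item[$(a)$] $I:c=\m I:c$.
\item[$(b)$] There are an ideal $J\subseteq I$ and an element $x\in\m$
with $I=J+(cx)$, $\mu(I)=\mu(J)+1$ and $c\,H_i(J)=c\,H_{i-1}(J)=0$.
\end{itemize}
When $\mu(I)>d$, the ideal $J$ in $(b)$ can be taken to be
$\m$-primary.
\end{Theorem}

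\demo Suppose that $(a)$ fails, so that $cx\in I\setminus\m I$ for some
$x\in R$. Since $c\notin I\setminus \m I$, we have $x\in\m$.

Set $n=\mu(I)$. By prime avoidance, choose $a_1,\ldots,a_{n-1}\in I$ in
turn, with $a_j$ outside $\m I+(cx,a_1,\ldots,a_{j-1})$ and outside the
non-maximal associated primes of $R/(a_1,\ldots,a_{j-1})$; none of
these ideals contains $I$. Then $a_1,\ldots,a_{n-1},cx$ generate $I$
minimally. Put $J=(a_1,\ldots,a_{n-1})$. At any prime $\p\neq\m$
containing $J$, the $a_j$ form a regular sequence in $R_\p$. Hence
$H_j(J)$ has finite length for $j\neq0$. If $n>d$ there is no such
prime, because $\dim R_\p<d\leq n-1$, and so $H_0(J)=R/J$ has finite
length too. Either way, $H_{i-1}(J)$ has finite length.

Now $c$ kills the middle term, and therefore both ends, of the exact
sequence
\[
0\rightarrow H_i(J)/cxH_i(J)\longrightarrow H_i(I)\longrightarrow
(0:_{H_{i-1}(J)}cx)\rightarrow 0
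\]
given by \eqref{ses}. On the left this says that
$c\,H_i(J)\subseteq x\cdot c\,H_i(J)$, so $c\,H_i(J)=0$ by Nakayama's
lemma. On the right it says that $x(ch)=0$ implies $ch=0$ for
$h\in H_{i-1}(J)$; that is, $x$ acts injectively on $c\,H_{i-1}(J)$.
But $x$ acts nilpotently on this module of finite length. So
$c\,H_{i-1}(J)=0$. \QED

\subsection{Consequences for $H_1$}

We next recover \cite[Corollaries~2.3--2.5]{CHKV}. In this subsection
and the next, $I$ is an $\m$-primary ideal.

\begin{Corollary}\label{first}
If $\mu(I)>d$, $c\notin I\setminus\m I$ and $c\,H_1(I)=0$, then
$I:c=\m I:c$.
\end{Corollary}

\demo Otherwise Theorem~\ref{main}$(b)$ gives $c\,H_0(J)=0$. Then
$c\in J$ and $I=J$, although $\mu(I)=\mu(J)+1$. \QED

\begin{Corollary}\label{closure}
Suppose that $\mu(I)>d$. If $c\in I:\m$ and $c\,H_1(I)=0$, then
$c\in\overline{I}$. Consequently $\Ann H_1(I)=I$ when $I$ is integrally
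closed.
\end{Corollary}

\demo We may assume that $c\notin I$. Then $c\,\m\subseteq I\m$ by
Corollary~\ref{first}. Since $\m\neq0$, Nakayama's lemma shows that
$c$ is not a unit. The determinant trick gives $b_j\in I^j$ with
\[
(c^r+b_1c^{r-1}+\cdots+b_r)\,\m=0 .
\]
As $c\in\m$, we get $c^{r+1}+b_1c^r+\cdots+b_rc=0$, so
$c\in\overline{I}$. Finally, if $(\Ann H_1(I))/I$ is not zero, it has a
non-zero socle element, and a lift of this element lies in
$\overline{I}\setminus I$. \QED

\begin{Remark}
{\rm Goto \cite{G} proved that a Noetherian local ring is regular if
some system of parameters generates an integrally closed ideal. So if
$I$ is integrally closed and $\mu(I)=d$, then $H_1(I)=0$. Thus
$\Ann H_1(I)=I$ for every integrally closed $\m$-primary ideal with
$H_1(I)\neq0$.}
\end{Remark}

\subsection{Consequences for higher homology}

Because $J$ is again $\m$-primary, Theorem~\ref{main} can be applied
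repeatedly. This extends Corollary~\ref{first} as follows, where
$\lambda$ denotes length.

\begin{Corollary}\label{higher}
If $1\leq i\leq\mu(I)-d$, $c\notin I$ and $c\,H_i(I)=0$, then
\[
\lambda\bigl((I:c)/(\m I:c)\bigr)\leq i-1 .
\]
\end{Corollary}

\demo Call this length $s(I)$. Multiplication by $c$ shows that it is
the dimension of the image of $I\cap(c)$ in $I/\m I$. We use induction
on $i$, the case $i=1$ being Corollary~\ref{first}. Let $i\geq2$ and
$s(I)>0$. Theorem~\ref{main} gives $I=J+(cx)$ with $J$ an $\m$-primary
ideal, $\mu(J)=\mu(I)-1$ and $c\,H_{i-1}(J)=0$. Hence $s(J)\leq i-2$.
Since $I\cap(c)=(J\cap(c))+(cx)$ and $\m J\subseteq\m I$, we have
$s(I)\leq s(J)+1$. \QED

\begin{Example}
{\rm The bound is attained. Let $k$ be a field, let $i\geq2$, and take
\[
R=k[t_1,\ldots,t_i]/(t_1,\ldots,t_i)^3,\qquad
I=(t_1^2,t_1t_2,\ldots,t_1t_{i-1},t_i),\qquad c=t_1 .
\]
Then $\mu(I)=i$, and $H_i(I)=0:I=\m^2$ is killed by $c\notin I$. Here
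$I:c=\m$ and $\m I:c=(t_i)+\m^2$, so the length is $i-1$. In particular,
alternative $(b)$ of Theorem~\ref{main} is needed for every $i\geq2$.}
\end{Example}

\section{The two excluded cases}

Neither of the two assumptions that we added in Theorem~\ref{main} can
be removed, even if $(b)$ only asks for $x\in R$, as it does in
\cite{CHKV}. Throughout, $k$ is a field.

If $c$ is a minimal generator of $I$, then $c\,H_i(I)=0$ holds
automatically and $(a)$ always fails. Condition $(b)$ can fail too, for
any given $i\geq1$.

\begin{Example}
{\rm Let $R=k[t_1,\ldots,t_i]/(t_1^2,\ldots,t_i^2)$, $I=\m$ and
$c=t_1$. An ideal $J$ as in $(b)$ would have $i-1$ minimal generators,
so $H_{i-1}(J)=0:J$. Since $R$ is Artinian and Gorenstein, we would get
$c\in 0:(0:J)=J$. Then $I=J$, which is impossible.}
\end{Example}

If $i=1$, then $(b)$ never holds, as the proof of Corollary~\ref{first}
shows. For parameter ideals $(a)$ can fail too. The simplest instance
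is $I=(t^2)$ and $c=t$ in $k[\![t]\!]$, where $H_1(I)=0$. The
introduction of \cite{CHKV} does exclude complete intersections when it
announces the result on $H_1$, and in a Cohen--Macaulay ring this
amounts to our condition $\mu(I)>d$. In general, however, it is not
enough to require $H_1(I)\neq0$.

\begin{Example}
{\rm Let $R=k[\![t,u]\!]/(tu,u^2)$, $I=(t^2)$ and $c=t$. Then
$\mu(I)=d=1$, and $H_1(I)=(u)$ is non-zero and killed by $c\notin I$.
The element $t$ lies in $I:c$ but not in $\m I:c$, so $(a)$ fails.
Moreover $c\in I:\m$, while reduction modulo $u$ shows that
$c\notin\overline{I}$. So Corollary~\ref{closure} also needs
$\mu(I)>d$.}
\end{Example}

The original proof makes tacit use of both assumptions. Its first step
takes $x$ in $\m$. Its last step passes from kernels to cokernels of
multiplication maps on $H_{i-1}(J)$, which is justified when that
module has finite length. The second paragraph of our proof is there to
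secure this finiteness.

\section{A further question}

Let $I$ be integrally closed and $\m$-primary, and let
$2\leq i\leq\mu(I)-d$. If $\Ann H_i(I)\neq I$, then some
$c\in(I:\m)\setminus I$ kills $H_i(I)$. Corollary~\ref{higher} and the
determinant trick give
\[
1\leq\lambda\bigl(\m/(\m I:c)\bigr)\leq i-1 .
\]
\begin{quote}
\emph{Can such an element $c$ exist?}
\end{quote}
This is a special case of the question in the introduction. For $i=1$
the two inequalities contradict each other. For $i\geq2$ our method
does not decide the matter.

\end{document}
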